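\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\levy}{L\'{e}vy }
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eqd}{\stackrel{d}{=}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Exit problems under non-Poisson observations]{Shift identities relating exit problems for L\'evy processes under continuous and non-Poisson observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albrecher and Ivanovs showed that the one-sided exit problems for a \levy process under continuous and Poisson observation differ by an independent shift of the starting point. We determine for which renewal observation schemes their two identities hold for all \levy processes: this happens if and only if the equilibrium law of the inter-observation time is infinitely divisible. The criterion admits decreasing failure rates and Erlang laws of order at most four, and it excludes higher orders and equidistant grids. If the \levy measure has a log-convex tail on the relevant side, then no such condition is needed: one identity holds for every stationary observation set, the other for every renewal scheme. In particular, for a spectrally negative process every stationary observation scheme amounts to a random increase of the initial capital.
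\end{abstract}

\maketitle

\section{Introduction}
Consider a real-valued \levy process $X$ with \levy measure $\Pi$. We write $\p_u$ and $\e_u$ when $X_0=u$, and omit the subscript if $u=0$. Besides continuous observation we use two kinds of observation schemes, both independent of~$X$. A \emph{renewal scheme} is a sequence $0=T_0<T_1<\cdots$ with i.i.d.\ increments. A \emph{stationary scheme} is an a.s.\ non-empty random closed set $\cT\subset\R$ with shift-invariant law, such as a stationary point process, or periodic opening hours with a uniform phase. Put
\begin{gather*}
\tau=\inf\{t\ge0:X_t<0\},\qquad \widehat\tau=\inf\{T_n,\,n\ge 0:X_{T_n}<0\},\\
\tau^*=\inf\{t\in\cT,\,t>0:X_t<0\},
\end{gather*}
and let $\phi(u),\widehat\phi(u),\phi^*(u)$ be the $\p_u$-probabilities that these ruin times are infinite. A renewal scheme with $\e T_1=1/\lambda<\infty$ has a stationary version. Its positive epochs are $A+T_n$, $n\ge 0$, where $A$ is independent and has the equilibrium density $\lambda\p(T_1>t)$. When a renewal scheme is given, $\cT$ always means this version.

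We ask when there are random variables $U$ and $D$ such that, for all $u\in\R$,
\begin{align}
\phi^*(u)&=\e\phi(u+U),\label{eq:U}\\
\phi(u)&=\e\widehat\phi(u+D).\label{eq:D}
\end{align}
For Poisson epochs $\phi^*=\widehat\phi$ on $[0,\infty)$, and Albrecher and Ivanovs \cite[Prop.~1, Rem.~2]{AI} proved both identities with $U$ and $D$ the supremum and infimum of $X$ over $[0,T_1]$. Their Proposition~2 adds the time of ruin and the undershoot. The proofs rest on the Wiener--Hopf factorization at the exponential time $T_1$.

Boxma and Mandjes \cite{BM} recast \eqref{eq:D} as a decomposition of the extremum over an exponential horizon. Boxma, Kella and Mandjes \cite{BKM} included the time of the extremum and gave several variants. These decompositions also use memoryless observation intervals. For spectrally one-sided $X$, transforms of the ruin probability have been found for Erlang intervals \cite{BM} and for hyperexponential and hyper-Erlang intervals \cite{KMM}, the latter by solving linear systems indexed by the roots of an equation. For Brownian motion on a fine grid, a deterministic shift is a classical approximation \cite{Siegmund,BGK}. We are not aware of earlier work establishing \eqref{eq:U} or \eqref{eq:D} for general non-Poisson schemes.

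\subsection{Overview and organization}
The best one could hope for is that \eqref{eq:U} and \eqref{eq:D} hold for every process and every scheme. This is false, and Section~\ref{sec:renewal} finds the exact boundary among renewal schemes: either identity holds for all $X$ if and only if $A$ is infinitely divisible (Theorem~\ref{thm:iff}). In that case the identities of \cite{AI} for the time and the undershoot also hold, in unchanged form (Theorem~\ref{thm:general}).

In Section~\ref{sec:further} the restriction is moved from the scheme to the process. If $\Pi(x,\infty)$ is log-convex, then \eqref{eq:U} holds for \emph{every} stationary scheme. If $\Pi(-\infty,-x)$ is log-convex, then \eqref{eq:D} holds for \emph{every} renewal scheme (Theorem~\ref{thm:logconvex}). Equidistant observation is included. We also show that $\phi^*$ cannot be replaced by $\widehat\phi$ outside the Poisson case. Section~\ref{sec:sn} gives $U$ explicitly for spectrally negative processes.

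We do not claim that log-convexity is necessary, we do not classify the non-renewal schemes that work for all $X$, and we do not extend the two-sided, reflected or Parisian identities of \cite{AI}.

\subsection{Preliminaries}
For $\alpha>0$ let $e_\alpha$ be an independent exponential time of rate $\alpha$, and put $e_0=\infty$. With $\inf\emptyset=\infty$, define under $\p$
\[
I_\alpha=\inf_{t<e_\alpha}X_t,\qquad \widehat I_\alpha=\inf_{n:\,T_n<e_\alpha}X_{T_n},\qquad I^*_\alpha=\inf_{t\in\cT\cap(0,e_\alpha)}X_t .
\]
Summands in distributional identities are always independent. Since $\phi(u)=\p(u+I_0\ge0)$, and likewise for $\widehat\phi$ and $\phi^*$, the identities \eqref{eq:U} and \eqref{eq:D} say that $I_0^*\eqd I_0+U$ and $I_0\eqd\widehat I_0+D$ when $X_t\to\infty$. As $\alpha\downarrow0$ the three infima converge in law to their values at $\alpha=0$.

For $\alpha>0$ let $\iota$ and $\sigma$ be the laws of $I_\alpha$ and $\sup_{t<e_\alpha}X_t$. We use the Wiener--Hopf factorization $\p(X_{e_\alpha}\in\cdot)=\iota*\sigma$ and the Spitzer formulas
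\begin{align}
\e e^{\ii\theta I_\alpha}&=\exp\int_0^\infty e^{-\alpha t}\,\e(e^{\ii\theta X_t}-1;X_t<0)\,\frac{\D t}{t},\label{eq:sp1}\\
\e e^{\ii\theta \widehat I_\alpha}&=\exp\sum_{n\ge1}\frac1n\,\e\big(e^{-\alpha T_n}(e^{\ii\theta X_{T_n}}-1);X_{T_n}<0\big),\label{eq:sp2}
\end{align}
see \cite[Thm.~VI.5]{Bertoin} and \cite[Ch.~XVIII]{Feller}. The integral converges absolutely, because $\e(1\wedge|X_t|)=O(\sqrt t)$. Limits will be taken with the following lemma.

\begin{lemma}\label{lem:limit}
Let $Y_n\eqd Z_n+V_n$, with $Z_n$ real and $V_n\in[-\infty,\infty]$. Suppose that $Z_n$ converges in law to a real $Z$, and $Y_n$ converges in law on $[-\infty,\infty]$ to $Y$. Then $(V_n)$ has a weak limit point $V$ on $[-\infty,\infty]$, and every such $V$ satisfies $Y\eqd Z+V$.
\end{lemma}
\begin{proof}
The space $[-\infty,\infty]$ is compact, and addition is continuous on $\R\times[-\infty,\infty]$.
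\end{proof}

\section{One-sided exit under renewal observation}\label{sec:renewal}
In this section $\e T_1=1/\lambda<\infty$.

\subsection{Survival probability}
Let $m(t)=t-\e\max\{T_n:T_n\le t\}$ be the mean age of the latest observation at time $t$. Define a signed measure on $(0,\infty)$ by
\[
\nu(\D t)=\frac{\D t}{t}-\sum_{n\ge1}\frac1n\,\p(T_n\in\D t).
\]
By exchangeability of the increments,
\[
t-m(t)=\sum_{n\ge 1}\e(T_n-T_{n-1};T_n\le t)=\sum_{n\ge1}\frac1n\,\e(T_n;T_n\le t).
\]
Hence $t\,\nu(\D t)=\D m(t)$ and $\int_{(0,t]}s\,|\nu|(\D s)\le 2t$. We have $\e e^{-qA}=\lambda(1-\e e^{-qT_1})/q$, so Frullani's integral and the logarithmic series give
\begin{equation}\label{eq:A}
\frac{\e e^{-qA}}{\e e^{-\alpha A}}=\exp\int(e^{-qt}-e^{-\alpha t})\,\nu(\D t),\qquad \alpha>0,\ \operatorname{Re}q>0.
\end{equation}
For $\alpha>0$ put
\[
\chi_\alpha^\pm(\theta)=\exp\int e^{-\alpha t}\,\e(e^{\ii\theta X_t}-1;\pm X_t>0)\,\nu(\D t).
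\]

\begin{lemma}\label{lem:chi}
For $\alpha>0$ and $\theta\in\R$,
\[
\e e^{\ii\theta I_\alpha}=\e e^{\ii\theta\widehat I_\alpha}\,\chi^-_\alpha(\theta),\qquad
\e(e^{\ii\theta I^*_\alpha};I^*_\alpha<\infty)=\e e^{-\alpha A}\;\e e^{\ii\theta I_\alpha}\,\chi^+_\alpha(\theta).
\]
\end{lemma}
\begin{proof}
Dividing \eqref{eq:sp1} by \eqref{eq:sp2} gives the first formula. For Poisson epochs this is the computation in \cite{BM}. Next, $I_\alpha^*$ is infinite if $A\ge e_\alpha$, and otherwise it is $X_A$ plus an independent copy of $\widehat I_\alpha$. Write $\e e^{\ii\theta X_t}=e^{-t\Psi(\theta)}$. Then \eqref{eq:A} with $q=\alpha+\Psi(\theta)$ reads $\e e^{-\alpha A+\ii\theta X_A}=\e e^{-\alpha A}\chi^+_\alpha(\theta)\chi^-_\alpha(\theta)$, and the second formula follows.
\end{proof}

\begin{thm}\label{thm:iff}
The following are equivalent.
\begin{enumerate}
\item[(i)] The mean age $m$ is non-decreasing, that is, $\nu\ge0$.
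\item[(ii)] $A$ is infinitely divisible.
\item[(iii)] For every \levy process drifting to $+\infty$, \eqref{eq:D} holds with some random variable $D$.
\item[(iv)] For every \levy process drifting to $+\infty$, \eqref{eq:U} holds with some random variable $U$.
\end{enumerate}
In this case let $(t_j,x_j)$ be a Poisson point process with intensity $\nu(\D t)\p(X_t\in\D x)$. For any \levy process $X$ the sums
\begin{equation}\label{eq:pairs}
(T^D,D)=\sum_{j:\,x_j<0}(t_j,x_j),\qquad (T^U,U)=\sum_{j:\,x_j\ge0}(t_j,x_j)
\end{equation}
converge, are independent, and add up in law to $(A,X_A)$. These $D$ and $U$ satisfy {\rm(iii)} and {\rm(iv)}.
\end{thm}

\begin{proof}
(i)$\Leftrightarrow$(ii). By \eqref{eq:A},
\begin{equation}\label{eq:logder}
-\frac{\D}{\D q}\log\e e^{-qA}=\int e^{-qt}\,\D m(t),\qquad q>0 .
\end{equation}
The left side is completely monotone if and only if $A$ is infinitely divisible \cite[XIII.7]{Feller}. By uniqueness of Laplace transforms this is equivalent to $\D m\ge0$. Integrating \eqref{eq:logder} then shows that $A$ has \levy measure $\nu$ and no drift.

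(i)$\Rightarrow$(iii),(iv). We have $\nu[1,\infty)<\infty$ and $\nu(\D t)\le\D t/t$, so $\int\e(1\wedge(t+|X_t|))\,\nu(\D t)<\infty$. Thus the sums \eqref{eq:pairs} converge absolutely. They are independent, and the exponential formula identifies the law of their sum with that of $(A,X_A)$. It also gives
\[
\chi^-_\alpha(\theta)=\frac{\e e^{-\alpha T^D+\ii\theta D}}{\e e^{-\alpha T^D}},\qquad
\chi^+_\alpha(\theta)=\frac{\e e^{-\alpha T^U+\ii\theta U}}{\e e^{-\alpha T^U}}.
\]
By Lemma~\ref{lem:chi}, $I_\alpha\eqd\widehat I_\alpha+D_\alpha$ and $I^*_\alpha\eqd I_\alpha+U_\alpha$, where
\begin{equation}\label{eq:tilt}
\begin{aligned}
\p(D_\alpha\in\D x)&=\e(e^{-\alpha T^D};D\in\D x)\big/\e e^{-\alpha T^D},\\
\p(U_\alpha\in\D x)&=\e(e^{-\alpha T^U};U\in\D x)\;\e e^{-\alpha T^D},
\end{aligned}
\end{equation}
and the remaining mass of $U_\alpha$ is at $\infty$. Letting $\alpha\downarrow0$ gives (iii) and (iv).

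(iii)$\Rightarrow$(i). We first pass from $\alpha=0$ to $\alpha=1$. Let $X$ be any \levy process with $\e|X_1|<\infty$, and let $N'$ be an independent unit-rate Poisson process with first epoch $e_1$. For $K\ge K_0>|\e X_1|$ the process $X^K=X+KN'$ drifts to $+\infty$. It equals $X$ before $e_1$, and
\[
\inf_{t\ge e_1}X_t^K\ge\inf_{t\ge0}X_t^{K_0}+K-K_0\to\infty\quad\text{as }K\to\infty .
\]
So the variables $I_0,\widehat I_0,I_0^*$ of $X^K$ converge a.s.\ to the variables $I_1,\widehat I_1,I^*_1$ of $X$. By (iii) and Lemma~\ref{lem:limit}, $I_1\eqd\widehat I_1+V$ for some $V$. The functions \eqref{eq:sp1} and \eqref{eq:sp2} have no zeros, so Lemma~\ref{lem:chi} shows that $\chi_1^-$ is the Fourier transform of a positive measure.

Now take $X_t=t-bN_t$, where $b>0$ and $N$ is Poisson with rate $\varepsilon$. Let $\rho$ be the image of $te^{-t}\nu(\D t)$, restricted to $(0,b)$, under $t\mapsto t-b$. For every $t>0$, the measure $\p(X_t\in\cdot\,,X_t<0)$ differs from $\varepsilon t\,\mathbf 1_{\{t<b\}}\delta_{t-b}$ by at most $2\varepsilon^2t^2$ in total variation. Since $\int(t+t^2)e^{-t}|\nu|(\D t)<\infty$,
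\[
\rho_\varepsilon:=\int e^{-t}\,\p(X_t\in\cdot\,,X_t<0)\,\nu(\D t)=\varepsilon\rho+O(\varepsilon^2)
\]
in total variation. The function $\chi^-_1$ is the Fourier transform of $e^{-\rho_\varepsilon(\R)}\sum_{n\ge0}\rho_\varepsilon^{*n}/n!$. This measure is therefore positive, and on $(-b,0)$ it equals $\varepsilon\rho+O(\varepsilon^2)$. Hence $\rho\ge0$. As $b$ is arbitrary, $\nu\ge0$.

(iv)$\Rightarrow$(i). The same limit $K\to\infty$ shows that $\chi_1^+$ is the Fourier transform of a positive measure for every integrable $X$. Replacing $X$ by $-X$ turns $\chi^+_1(\theta)$ into $\chi_1^-(-\theta)$, so the previous paragraph applies.
\end{proof}

\begin{remark}
For Poisson epochs $\nu(\D t)=e^{-\lambda t}\D t/t$, and \eqref{eq:pairs} are the Wiener--Hopf pairs used in \cite{AI}. In general they factorize $(A,X_A)$. So the time to be split is the equilibrium delay $A$, which only in the Poisson case has the law of $T_1$.
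\end{remark}

\begin{remark}\label{rem:examples}
If $T_1$ has a decreasing failure rate, then the age increases stochastically \cite{Brown}, so (i) holds. This covers all mixtures of exponentials with finite mean. If $T_1$ is bounded, as on a grid, then $A$ is bounded and non-degenerate, so (ii) fails.

Let $T_1$ be Erlang of order $k$ and rate $1$, and put $\omega=e^{2\pi\ii/k}$. Then $\e e^{-qA}=k^{-1}(1+q)^{-k}\prod_{j=1}^{k-1}(1+q-\omega^j)$, and \eqref{eq:logder} gives
\[
m'(t)=e^{-t}\Big(k-\sum_{j=1}^{k-1}e^{\omega^jt}\Big).
\]
For $k\le4$ each term of the sum has modulus at most $1$, so $m'>0$. For $k\ge5$ the terms $j=1,k-1$ dominate and oscillate with growing amplitude. Thus Erlang observation works for all \levy processes exactly when $k\le4$.
\end{remark}

\subsection{The general identities}
For $\alpha,\beta\ge0$ and $u\in\R$ put
\[
f(u)=\e_u\big(e^{-\alpha\tau+\beta X_\tau};\tau<\infty\big),
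\]
and define $\widehat f$ and $f^*$ in the same way from $\widehat\tau$ and $\tau^*$. The next lemma uses the classical expression of such transforms through the infimum, see e.g.\ \cite{AK}.

\begin{lemma}\label{lem:exit}
Let $\alpha>0$, or let $\alpha=0$ and $X_t\to\infty$. Put $c=\e e^{\beta I_\alpha}/\e e^{\beta\widehat I_\alpha}$.
\begin{enumerate}
\item[(a)] If $I^*_\alpha\eqd I_\alpha+U_\alpha$, then $f^*(u)=c\,\e(f(u+U_\alpha);U_\alpha<\infty)$.
\item[(b)] If $I_\alpha\eqd\widehat I_\alpha+D_\alpha$, then $c=\e e^{\beta D_\alpha}$ and $c\,f(u)=\e\widehat f(u+D_\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h(x)=e^{\beta x}\mathbf 1_{\{x<0\}}$. On the event that ruin occurs before $e_\alpha$, the infimum equals the position at ruin plus the infimum of the subsequent increments. After $\widehat\tau$ or $\tau^*$ the observations form a fresh renewal scheme. The strong Markov property therefore gives
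\begin{gather*}
\e h(u+I_\alpha)=f(u)\,\e e^{\beta I_\alpha},\qquad \e h(u+\widehat I_\alpha)=\widehat f(u)\,\e e^{\beta\widehat I_\alpha},\\
\e h(u+I^*_\alpha)=f^*(u)\,\e e^{\beta\widehat I_\alpha}.
\end{gather*}
Now condition on $U_\alpha$, respectively $D_\alpha$.
\end{proof}

\begin{thm}\label{thm:general}
Suppose that $A$ is infinitely divisible. For every \levy process, all $u\in\R$ and all $\alpha,\beta\ge0$, the pairs \eqref{eq:pairs} satisfy
\begin{align*}
f^*(u)&=\e\big[e^{-\alpha T^U}f(u+U)\big]\;\e e^{-\alpha T^D+\beta D},\\
f(u)\;\e e^{-\alpha T^D+\beta D}&=\e\big[e^{-\alpha T^D}\widehat f(u+D)\big].
\end{align*}
\end{thm}
\begin{proof}
For $\alpha>0$ insert \eqref{eq:tilt} into Lemma~\ref{lem:exit}. The case $\alpha=0$ follows by monotone convergence.
\end{proof}

For Poisson epochs this is \cite[Prop.~2]{AI}. Taking $\alpha=\beta=0$ in Theorem~\ref{thm:iff} shows that no other renewal scheme of finite mean can be admitted.

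\section{Further observation schemes}\label{sec:further}
\subsection{Identities with signed kernels}
Fix $\alpha>0$. For a locally finite set $R\subset\R$ that is unbounded above, define
\begin{gather*}
\eta_R=\inf\{t\in R,\,t>0:X_t>0\},\qquad H_R=\e(e^{-\alpha\eta_R};X_{\eta_R}\in\cdot\,,\eta_R<\infty),\\
\Gamma_R=(\delta_0-H_R)*\sigma,\qquad w_\alpha(R)=\p\big(X_t>0\text{ for all }t\in R\cap(0,e_\alpha)\big).
\end{gather*}
Here $\Gamma_R$ is a signed measure on $[0,\infty)$ of total variation at most $2$. Define $H_R^-$ like $H_R$, with $X_t<0$ in place of $X_t>0$, and put $\Gamma_R^-=(\delta_0-H_R^-)*\iota$. This is the mirror image of $\Gamma_R$ for the process $-X$.

If $\cT$ is a stationary simple point process of intensity $\lambda\in(0,\infty)$, we write $\e^0$ for expectation under its Palm law. It satisfies the refined Campbell formula \cite[Ch.~9]{LP}
\[
\e\sum_{s\in\cT}g(s,\cT-s)=\lambda\int_\R\e^0g(s,\cT)\,\D s,\qquad g\ge0 .
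\]

\begin{prop}\label{prop:signed}
Let $X$ be any \levy process.
\begin{enumerate}
\item[(a)] For a stationary point process as above, the law of $I_\alpha^*$ restricted to $\R$ is $\iota*\Upsilon_\alpha$, where
\[
\Upsilon_\alpha=\frac\lambda\alpha\,\e^0\big[w_\alpha(\cT)\,\Gamma_{-\cT}\big].
\]
\item[(b)] For any renewal scheme, $\iota=\p(\widehat I_\alpha\in\cdot)*\Delta_\alpha$, where
\[
\Delta_\alpha=\frac{\e\,\Gamma^-_{\{T_n\}}}{1-H^-(\R)},\qquad H^-=\e H^-_{\{T_n\}}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
(a) Condition on $\cT=R$ and fix $s\in R$, $s>0$. The epoch $s$ is the last one in $R\cap(0,e_\alpha)$ at which $I_\alpha^*$ is attained exactly when three things happen: $s<e_\alpha$; $X_t>X_s$ at all later epochs before $e_\alpha$; and $X_s-X_t\le0$ for all $t\in R\cap(0,s)$. The first two have probability $e^{-\alpha s}w_\alpha(R-s)$ and are independent of the path up to $s$. The process $(X_s-X_{s-r})_{r\le s}$ has the same finite-dimensional laws as $(X_r)_{r\le s}$. Hence
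\[
\p(I^*_\alpha\in\D x\mid\cT=R)=\sum_{s\in R,\,s>0}e^{-\alpha s}\,w_\alpha(R-s)\,\p(X_s\in\D x,\ \eta_{s-R}\ge s).
\]
By Campbell's formula, the law of $I_\alpha^*$ on $\R$ is $\lambda\e^0[w_\alpha(\cT)\,O_{-\cT}]$, where
\[
O_R=\int_0^\infty e^{-\alpha s}\,\p(X_s\in\cdot\,,\eta_R\ge s)\,\D s=\alpha^{-1}(\delta_0-H_R)*\p(X_{e_\alpha}\in\cdot).
\]
The last equality is the strong Markov property at $\eta_R$. The Wiener--Hopf factorization now gives $O_R=\alpha^{-1}\iota*\Gamma_R$.

(b) The variable $\widehat I_\alpha$ is the sum of the strict descending ladder heights of $(X_{T_n})$ that occur before $e_\alpha$. Its law is thus $(1-H^-(\R))\sum_{n\ge0}(H^-)^{*n}$, and convolution with $\Delta_\alpha$ gives $\iota$.
\end{proof}

So shift identities always hold with signed kernels. The question is whether these kernels are positive.

\subsection{Log-convex tails}
We call the \emph{upper tail} of $X$ log-convex if $x\mapsto\Pi(x,\infty)$ either vanishes on $(0,\infty)$ or is positive with convex logarithm there. The same terminology applies to the \emph{lower tail} $\Pi(-\infty,-x)$. Put $K_t=e^{-\alpha t}\p(X_t\in\cdot)$.

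\begin{lemma}\label{lem:key}
If the upper tail is log-convex, then for all $\alpha>0$ and $t\ge0$ the measure $\sigma-K_t*\sigma$ is non-negative on $(0,\infty)$.
\end{lemma}

Nothing is assumed about the negative jumps. The proof adapts the hazard-rate comparison used for monotonicity of renewal sequences, which goes back to Kaluza \cite{Kaluza} and de Bruijn and Erd\H{o}s \cite{dBE}, to a walk with steps of both signs.

\begin{proof}
\emph{Step 1: compound Poisson processes.} Let $p=\Pi/(\Pi(\R)+\alpha)$. Let $S_n$ be the random walk from $0$ whose steps have law $p$ on $\R$ and equal $-\infty$ with the remaining probability. Put $M_n=\sup_{k\ge n}S_k$. Then $M_0$ has law $\sigma$, and $M_n$ has law $p^{*n}*\sigma$ on $\R$. Moreover, $K_t$ is a Poisson mixture of the measures $p^{*n}$. It therefore suffices to prove that
\[
G_n:=\sigma-p^{*n}*\sigma\ge0\quad\text{on }(0,\infty),\qquad n\ge0 .
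\]
We use three facts.
\begin{enumerate}
\item[(F1)] $G_n\le0$ on $(-\infty,0)$, since $\sigma$ has no mass there.
\item[(F2)] $G_n(x,\infty)=\p(M_0>x)-\p(M_n>x)$ is non-decreasing in $n$.
\item[(F3)] $G_{n+1}=p*G_n$ on $(0,\infty)$. Indeed, $G_{n+1}=G_1+p*G_n$, and $G_1$ vanishes on $(0,\infty)$ because $M_0=\max(0,M_1)$.
\end{enumerate}
We have $G_0=0$. Suppose that $G_n\ge0$ on $(0,\infty)$, and split $p=p_-+p_+$ into its restrictions to $(-\infty,0]$ and $(0,\infty)$. Then $p_-*G_n\ge0$ on $(0,\infty)$, so by (F3) only $p_+*G_n$ needs attention. We may assume $p_+\ne0$.

Write $\bar p(z)=p(z,\infty)$ for $z\in\R$. By log-convexity, $p_+$ has density $r\bar p$ with $r\ge0$ non-increasing on $(0,\infty)$. For $x>0$, the difference $r(x-y)-r(x)$ is non-negative for $0<y<x$, zero for $y=0$, and non-positive for $y<0$. By (F1) and the induction hypothesis, its product with $G_n(\D y)$ is non-negative on $(-\infty,x)$. Hence, for almost all $x>0$, the density of $p_+*G_n$ satisfies
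\[
\int_{y<x}r(x-y)\bar p(x-y)\,G_n(\D y)\ \ge\ r(x)J(x),\qquad J(x):=\int_{y<x}\bar p(x-y)\,G_n(\D y).
\]
If $x>0$ is not an atom of $G_n$, then (F3) and the induction hypothesis give
\[
G_{n+1}(x,\infty)=J(x)+\int_{y>x}\bar p(x-y)\,G_n(\D y)\le J(x)+G_n(x,\infty).
\]
So $J(x)\ge0$ by (F2), which completes the induction.

\emph{Step 2: approximation.} If \levy processes converge in law at time $1$, they converge in Skorokhod space \cite[Ch.~15]{Kallenberg}. The limit has no fixed jump times, so the suprema over $[0,t]$ converge in law for each $t$. Thus $\sigma$ and $K_t*\sigma$ converge weakly. Testing against non-negative continuous functions with compact support in $(0,\infty)$ shows that the assertion survives such limits.

A linear drift $ct$ is the limit, as $\varepsilon\downarrow0$, of compound Poisson processes of rate $|c|/\varepsilon$ whose jumps have the sign of $c$ and an exponential size of mean $\varepsilon$. Sums of log-convex functions are log-convex, so the assertion extends to compound Poisson processes with drift.

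Finally, let $X$ have triplet $(b,s^2,\Pi)$ relative to a bounded continuous truncation function. Let $\Pi_\varepsilon$ be the finite measure with $\Pi_\varepsilon(x,\infty)=\Pi(x+\varepsilon,\infty)$ for $x>0$, whose restriction to $(-\infty,0)$ is $\Pi|_{(-\infty,-\varepsilon)}+s^2\varepsilon^{-2}\delta_{-\varepsilon}$. The process with triplet $(b,0,\Pi_\varepsilon)$ is compound Poisson with drift and has a log-convex upper tail. By dominated convergence its characteristic exponent tends to that of $X$.
\end{proof}

\begin{thm}\label{thm:logconvex}
Let $\alpha>0$, or let $\alpha=0$ and $X_t\to\infty$.
\begin{enumerate}
\item[(a)] If the upper tail is log-convex, then for every stationary scheme there is $U_\alpha\in[0,\infty]$ with $I_\alpha^*\eqd I_\alpha+U_\alpha$. The variable $U_0$ is finite and satisfies \eqref{eq:U}.
\item[(b)] If the lower tail is log-convex, then for every renewal scheme there is $D_\alpha\in(-\infty,0]$ with $I_\alpha\eqd\widehat I_\alpha+D_\alpha$. The variable $D_0$ satisfies \eqref{eq:D}.
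\end{enumerate}
\end{thm}
\begin{proof}
Let $\alpha>0$ and suppose that the upper tail is log-convex. We claim that $\Gamma_R\ge0$ for every $R$. Let $t_1<t_2<\cdots$ be the positive points of $R$, let $t_0=0$, and put
\[
\pi_n=\e(e^{-\alpha t_n};X_{t_n}\in\cdot\,,\eta_R>t_n).
\]
These measures live on $(-\infty,0]$, with $\pi_0=\delta_0$ and $\pi_n(\R)\le e^{-\alpha t_n}\to0$. The difference $\pi_n*K_{t_{n+1}-t_n}-\pi_{n+1}$ is the part of $H_R$ coming from $\{\eta_R=t_{n+1}\}$. Telescoping gives
\[
\Gamma_R=\lim_{N\to\infty}\sum_{n<N}\pi_n*\big(\sigma-K_{t_{n+1}-t_n}*\sigma\big)
\]
in total variation. Each summand is non-negative on $(0,\infty)$ by Lemma~\ref{lem:key}, because $\pi_n$ shifts only to the left. On $(-\infty,0]$ we have $\Gamma_R=\sigma\ge0$. This proves the claim.

By Proposition~\ref{prop:signed}, part (a) follows for point processes of finite intensity: the positive measure $\Upsilon_\alpha$ has mass $\p(I_\alpha^*<\infty)$, and we put the remaining mass at $\infty$. Applying the claim to $-X$ gives $\Delta_\alpha\ge0$, which is (b) for $\alpha>0$.

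Now let $\cT$ be any stationary scheme, and let $V$ be an independent uniform variable on $[0,1]$. From each interval $V+2^{-n}[k,k+1)$, $k\in\mathbb Z$, that meets $\cT$, keep the smallest point of $\cT$. This gives a stationary point process $\cT_n\subset\cT$ with intensity in $(0,2^n]$. Every point of $\cT$ is a limit of points of $\cT_n$, and it is such a limit from the right unless it is isolated from the right in $\cT$. The latter points are countably many, so by independence $X$ is a.s.\ continuous at all of them. As $X$ is right-continuous, the infimum over $\cT_n\cap(0,e_\alpha)$ converges a.s.\ to $I_\alpha^*$. Lemma~\ref{lem:limit} now gives (a) for $\alpha>0$.

For $\alpha=0$, let $\alpha\downarrow0$ and apply Lemma~\ref{lem:limit} once more. The limits $U_0$ and $D_0$ are finite because $I_0$, $\widehat I_0$ and $I_0^*$ are; here we use that $\cT$ is a.s.\ unbounded above.
\end{proof}

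\begin{remark}
For $\alpha>0$, part (a) gives the transform of the observed ruin time under any stationary scheme:
\[
\e_ue^{-\alpha\tau^*}=\e\big[\e_{u+U_\alpha}e^{-\alpha\tau};U_\alpha<\infty\big].
\]
For renewal schemes, Lemma~\ref{lem:exit} adds the undershoot in both (a) and (b). In contrast to Theorem~\ref{thm:general}, we do not assert that the dependence on $\alpha$ comes from a random time shift.
\end{remark}

\begin{remark}
Completely monotone functions are log-convex. So both parts apply to Brownian motion, to jump diffusions with hyperexponential jumps, and to stable, tempered stable, variance gamma and normal inverse Gaussian processes, with any drift. By Theorem~\ref{thm:iff} and Remark~\ref{rem:examples}, the tail condition cannot be dropped from either part, even for a grid.
\end{remark}

\subsection{The role of stationarity}
In \cite{AI} the identity \eqref{eq:U} is first stated with $\widehat\phi$ on the left. That form characterizes Poisson observation, and a single process suffices to see it.

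\begin{prop}
Let $X_t=B_t+\mu t$, with $B$ a standard Brownian motion and $\mu>0$. If a renewal scheme satisfies $\widehat\phi(u)=\e\phi(u+U)$ for all $u\ge0$ and some $U\ge0$, then $T_1$ is exponential.
\end{prop}
\begin{proof}
Since $1-\phi(u)=e^{-2\mu u}$, we get $\p(\widehat I_0<-u)=Ce^{-2\mu u}$ for $u\geq 0$. Here $C\in(0,1)$ is the mass of the strict descending ladder height law $H^-$ of $(X_{T_n})$. Comparing transforms with $\p(\widehat I_0\in\cdot)=(1-C)\sum_n(H^-)^{*n}$ gives
\[
H^-(\D x)=(\gamma-2\mu)e^{\gamma x}\D x,\quad x<0,\qquad \gamma=2\mu/(1-C).
\]
With $H^+$ the weak ascending ladder height law, $X_{T_1}$ has law $H^-+H^+-H^-*H^+$ \cite[XII.3]{Feller}. So its density on $(-\infty,0)$ is $ce^{\gamma x}$ for a constant $c$. That density also equals $e^{\mu x}g(x)$, where
\[
g(x)=\e\big[(2\pi T_1)^{-1/2}e^{-\mu^2T_1/2-x^2/(2T_1)}\big]
\]
is even. Thus $g(x)=ce^{-(\gamma-\mu)|x|}$ a.e. Taking Fourier transforms, $\e e^{-qT_1}$ is proportional to $1/(q+\gamma(\gamma-2\mu)/2)$ for $q\ge\mu^2/2$. Hence $T_1$ is exponential.
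\end{proof}

The first two-sided identity in \cite[Prop.~3]{AI} reduces to this form when the upper barrier tends to infinity. As stated there, it therefore extends to no other renewal scheme.

\section{The case of spectrally negative \levy processes}\label{sec:sn}
Suppose that $X$ has no positive jumps and $\e X_1>0$. The upper tail vanishes, so Theorem~\ref{thm:logconvex}(a) applies whatever the law of the claims. We recall from \cite[Ch.~VII]{Bertoin} that $\sigma$ is exponential with rate $\Phi_\alpha$, the inverse of the Laplace exponent $\psi(\theta)=\log\e e^{\theta X_1}$ at $\alpha$. Moreover, $\Phi_\alpha/\alpha\to1/\e X_1$ as $\alpha\downarrow0$, and $\phi=\e X_1\cdot W$. Here the scale function $W$ vanishes on $(-\infty,0)$ and has Laplace transform $1/\psi$.

\begin{cor}
For a stationary simple point process of intensity $\lambda\in(0,\infty)$,
\[
\phi^*(u)=\lambda\int_0^\infty W(u+x)\;\e^0\big[w_0(\cT)\,\p(X_{\eta_{-\cT}}>x\mid\cT)\big]\,\D x,\qquad u\in\R .
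\]
For a renewal scheme of finite mean, let $Z$ be the first strict ascending ladder height of $(X_{T_n})$. Then $U$ has density $\p(Z>x)/\e Z$, and
\begin{equation}\label{eq:sn}
\phi^*(u)=\frac{\e X_1}{\e Z}\int_0^\infty W(u+x)\,\p(Z>x)\,\D x .
\end{equation}
\end{cor}
\begin{proof}
The measure $\Gamma_R/\alpha$ has density
\[
\frac{\Phi_\alpha}{\alpha}\,e^{-\Phi_\alpha x}\Big(1-\int_{(0,x]}e^{\Phi_\alpha y}H_R(\D y)\Big),\qquad x>0 .
\]
Since $X_t\to\infty$, the time $\eta_R$ is finite. As $\alpha\downarrow0$ the density therefore tends to $\p(X_{\eta_R}>x)/\e X_1$, and it stays bounded uniformly in $R$ and in bounded $x$. Also $w_\alpha\to w_0$. Every weak limit point of $\Upsilon_\alpha$ is the law of the finite variable $U_0$, so $U_0$ has density
\[
\frac{\lambda}{\e X_1}\,\e^0\big[w_0(\cT)\,\p(X_{\eta_{-\cT}}>x\mid\cT)\big].
\]
Now apply \eqref{eq:U}. For a renewal scheme, the two halves of the Palm process are independent copies of $(T_n)$ up to sign. The density is then proportional to $\p(Z>x)$, and it integrates to $1$.
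\end{proof}

For Poisson epochs $Z$ is exponential with rate $\Phi_\lambda$. Then \eqref{eq:sn} is the formula of Landriault, Renaud and Zhou \cite[Cor.~1]{LRZ}, in the form derived in \cite[Sec.~4]{AI}.

\begin{remark}
Observe $B_t+\mu t$ on a grid of mesh $h$ with a uniform phase. Then $1-\phi^*(u)=e^{-2\mu u}\,\e e^{-2\mu U}$ for all $u\ge0$ and every $h$. By Siegmund's results \cite{Siegmund}, $\e U=\e Z^2/(2\e Z)\sim-\zeta(1/2)\sqrt{h/(2\pi)}\approx0.5826\sqrt h$ as $h\downarrow0$. The continuity correction of \cite{Siegmund,BGK} thus corresponds to replacing $U$ in the exact identity \eqref{eq:U} by its asymptotic mean.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AI} H.~Albrecher and J.~Ivanovs. Strikingly simple identities relating exit problems for L\'evy processes under continuous and Poisson observations. \emph{Stochastic Process. Appl.} 127 (2017), 643--656. arXiv:1507.03848.
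\bibitem{AK} L.~Alili and A.~E. Kyprianou. Some remarks on first passage of L\'evy processes, the American put and pasting principles. \emph{Ann. Appl. Probab.} 15 (2005), 2062--2080.
\bibitem{Bertoin} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{BKM} O.~Boxma, O.~Kella and M.~Mandjes. On fluctuation-theoretic decompositions via Lindley-type recursions. arXiv:2212.01811.
\bibitem{BM} O.~Boxma and M.~Mandjes. A decomposition for L\'evy processes inspected at Poisson moments. arXiv:2110.12256.
\bibitem{BGK} M.~Broadie, P.~Glasserman and S.~G. Kou. A continuity correction for discrete barrier options. \emph{Math. Finance} 7 (1997), 325--348.
\bibitem{Brown} M.~Brown. Bounds, inequalities, and monotonicity properties for some specialized renewal processes. \emph{Ann. Probab.} 8 (1980), 227--240.
\bibitem{dBE} N.~G. de Bruijn and P.~Erd\H{o}s. On a recursion formula and on some Tauberian theorems. \emph{J. Res. Nat. Bur. Standards} 50 (1953), 161--164.
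\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.
\bibitem{Kallenberg} O.~Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.
\bibitem{Kaluza} T.~Kaluza. \"Uber die Koeffizienten reziproker Potenzreihen. \emph{Math. Z.} 28 (1928), 161--170.
\bibitem{KMM} F.~Kuipers, M.~Mandjes and S.~Morcy. Bankruptcy probabilities under non-Poisson inspection. arXiv:2308.12769.
\bibitem{LRZ} D.~Landriault, J.-F. Renaud and X.~Zhou. Occupation times of spectrally negative L\'evy processes with applications. \emph{Stochastic Process. Appl.} 121 (2011), 2629--2641.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Siegmund} D.~Siegmund. Corrected diffusion approximations in certain random walk problems. \emph{Adv. Appl. Probab.} 11 (1979), 701--719.
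\end{thebibliography}
\end{document}
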